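\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ab}{\mathbf{a}}

\begin{document}

\title{Over the fence:\ Regret games with many lotteries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
In the regret game of Cerrone, Feri and Neary, people find out what they missed from the choices of others. Their classification of pure equilibria assumes one risky lottery, two states, linear regret and identical players. We allow any finite menu of lotteries, any strictly increasing regret function, different degrees of regret aversion, and any monotone pattern of feedback. Like-minded players with common feedback coordinate in every pure equilibrium, and we list these equilibria. Under anonymous feedback, they coordinate in every mixed equilibrium of every menu if and only if regret is linear. For unlike players, we determine exactly which regret functions and feedback structures guarantee a pure equilibrium. If regret is not linear and feedback is generic, every finite game is a regret game once dominated strategies are removed.
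\end{abstract}

\begin{quote}
But, O, how bitter a thing it is to look into happiness through another man's eyes!
\end{quote}

William Shakespeare, \emph{As You Like It}

\section{Introduction}

Maya has an allotment with room for one crop. She could plant potatoes, which do about as well every year, or one of a dozen varieties of tomato, each suited to a different kind of summer. She dislikes finding out that she planted the wrong thing, and she takes this into account when she orders her seed.

Owen has the next plot, and Maya can see over the fence. If he plants what she plants, his harvest tells her nothing new. If he plants anything else, it may show her what she could have had. Suppose that the two have the same tastes. With only one tomato in the catalogue, they are playing the \emph{regret game} of \citet{CFN}, henceforth CFN, and in any pure equilibrium they plant the same crop. Does that survive a longer catalogue? Does it matter whether a large disappointment hurts disproportionately more than a small one?

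Now let Priya take the plot on Owen's other side, and let the three differ in how much regret they feel. Suppose that regret is proportional to the shortfall. If neighbours always see each other's harvests, then for every catalogue there is a planting plan that nobody wants to change. If each sees a neighbour's harvest only half of the time, then for some catalogues and some degrees of regret aversion there is no such plan.

The purpose of this paper is to find out how far the conclusions of CFN extend. Their Theorem~1 concerns identical players with linear regret who choose between a safe lottery and a two-outcome risky lottery. It says that pure equilibria exist and are uniform, and it identifies them. We obtain four results.

First, the classification holds for any finite menu of arbitrarily correlated lotteries and any regret function (Theorem~\ref{thm:pure}). Second, under anonymous feedback, it is exactly when regret is linear that coordination extends to all mixed equilibria of all menus (Theorem~\ref{thm:mixed}). Third, we drop symmetry altogether and give a necessary and sufficient condition for a pure equilibrium to exist for all menus and all coefficients of regret aversion (Theorem~\ref{thm:exist}). Linear regret requires a form of reciprocity in who hears from whom. Any other regret function requires that there be no cycle of listeners at all. Fourth, with nonlinear regret and generic feedback, arbitrarily small differences in regret aversion are enough to generate every finite game (Theorem~\ref{thm:any}). Linearity, which CFN adopt for convenience, is therefore inessential for their theorem but decisive beyond it.

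Regret theory is due to \citet{Bell} and \citet{LS}, and measuring regret against the best alternative in a large menu follows \citet{Quiggin}. \citet{Humphrey} and \citet{Gabillon} study how the regret of a single decision maker depends on feedback. \citet{BDL} develop a general theory of regret in games in which the benchmark is formed from ex-post beliefs. We keep CFN's convention that an outcome is regretted only if it is observed. \citet{CR} study social regret experimentally, and \citet{CO} show, in a model of status, that the curvature of a comparison term decides whether people follow others. Like the group formation games of \citet{KLW}, our games reward joining the crowd, a property that does not by itself ensure a pure equilibrium.

The closest relatives of Theorem~\ref{thm:exist} are in the literature on cost sharing. \citet{CRV} and \citet{GMW} show that the sharing rules that guarantee a pure equilibrium are generalised weighted Shapley values. Our reciprocity condition is a weighted form of the balanced contributions property of \citet{Myerson}. Its sufficiency rests on the potential method of \citet{Rosenthal}, \citet{HM} and \citet{MS}, and our counterexamples built on cycles are in the spirit of the cost sharing ones. Those counterexamples, however, are free to give each player her own action set. Ours must give everyone the same menu and the same choiceless utility, and this changes the answer.

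Section~\ref{sec:game} sets out the model and treats like-minded players. Section~\ref{sec:unlike} treats players who differ, and Section~\ref{sec:concl} concludes. Proofs are in the Appendix.

\section{The Regret Game with Many Lotteries}\label{sec:game}

Section~\ref{ssec:model} defines the game, and Section~\ref{ssec:eq} describes its equilibria when all players have the same preferences.

\subsection{The game}\label{ssec:model}

The set of players is $I=\{1,\dots,N\}$, where $N\ge2$. A \emph{menu} consists of a finite state space $\Omega$, a full-support probability on $\Omega$, and a finite set $L$ of lotteries. Lottery $a$ yields choiceless utility $X_a(\omega)$ in state $\omega$, and $\mu_a=\E X_a$. The menu contains a safe lottery $s$, and we normalise $X_s\equiv0$. We write $x^+=\max\{x,0\}$ and $x^-=\max\{-x,0\}$.

The players choose simultaneously from $L$. Given a profile $\ab=(a_1,\dots,a_N)$, a state $\omega$ and a level $t\ge0$, let
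\[
T_t=\{j\in I: X_{a_j}(\omega)>t\}
\]
be the set of players who do better than $t$.

The \emph{feedback} of player $i$ is a nondecreasing function $\phi_i$ from subsets of $I\setminus\{i\}$ to $[0,1]$, with $\phi_i(\emptyset)=0$. The number $\phi_i(T)$ is the probability that good news reaches $i$ when the people who have it are those in $T$. If $i\in T$, we read $\phi_i(T)$ as $\phi_i(T\setminus\{i\})$. Player $i$'s \emph{benchmark} $Z_i\ge0$ is the best outcome that she hears about, counting the safe one. Its distribution is given by
\begin{equation}\label{eq:Z}
\Pr(Z_i>t\mid\omega)=\phi_i(T_t),\qquad t\ge0 .
\end{equation}
For example, $i$ might learn the outcomes of a random set of people, in which case $\phi_i(T)$ is the probability that this set meets $T$. Alternatively, news might reach her only once some random number of people have it. This generates every $\phi_i$ that depends only on $|T|$.

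The payoff of player $i$ is
\begin{equation}\label{eq:U}
U_i(\ab)=\E\Big[X_{a_i}-\kappa_i\,R\big((Z_i-X_{a_i})^+\big)\Big].
\end{equation}
Here $\kappa_i>0$ is her coefficient of regret aversion. The \emph{regret function} $R:[0,\infty)\to[0,\infty)$ is strictly increasing with $R(0)=0$, and need not be continuous. When $R$ is linear we take $R(z)=z$. Players are \emph{like-minded} if they share one coefficient $\kappa$.

Feedback is \emph{common} if there is a strictly increasing set function $\phi$ with $\phi_i(T)=\phi(T)$ for all $i$ and all $T\subseteq I\setminus\{i\}$. This allows some players to be more visible than others. It is \emph{anonymous} if, in addition, $\phi(T)$ depends only on $n=|T|$, and we then write $\phi(n)$. The game of CFN has like-minded players, linear regret, anonymous feedback with $\phi(N-1)=1$, and $L=\{s,\ell\}$, where $X_\ell$ equals $u(\overline\ell)-1>0$ with probability $\alpha$ and $-1$ otherwise. In that case \eqref{eq:U} is their expected payoff, less a constant.

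Outcomes below the safe one never enter anybody's benchmark. We therefore call lotteries $a$ and $b$ \emph{twins} if $X_a^+=X_b^+$, and two mixed strategies twins if they induce the same distribution of $X^+$ in every state. Twins cannot be told apart by the regret that they cause. If each lottery other than $s$ pays, in some state, a positive amount that no other lottery pays there, then twin strategies are identical. This is so in CFN.

\subsection{Equilibria with like-minded players}\label{ssec:eq}

Define
\[
V(a)=\mu_a-\kappa\,\E R(X_a^-),\qquad
F(b,a)=\E\Big[R\big((X_a^+-X_b)^+\big)-R(X_b^-)\Big]\ge0 .
\]
The first is the value of $a$ to someone who chooses in isolation. The second is the extra regret that a holder of $b$ expects if she will hear the outcome of $a$. Let $p_i=\phi_i(I\setminus\{i\})$.

\begin{theorem}\label{thm:pure}
Let the players be like-minded and feedback be common. For every menu and every regret function:
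\begin{enumerate}
\item A profile $\ab$ is a pure Nash equilibrium if and only if $a_1,\dots,a_N$ are twins and
\begin{equation}\label{eq:NE}
V(b)-V(a_i)\le\kappa\,p_i\,F(b,a_i)\qquad\text{for all }i\in I,\ b\in L .
\end{equation}
In particular, if the menu has no distinct twins, every pure equilibrium is uniform.
\item Uniform adoption of any maximiser of $V$ is an equilibrium, and it gives every player the highest payoff available in the game. This part holds for arbitrary feedback.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:pure}. The idea is that copying somebody removes her as a source of bad news. If two players hold different lotteries, compare these lotteries as they would be valued if both players were absent. The holder of the weakly worse one can obtain the value of the better one by copying. Unless the lotteries are twins, one of the two players gains strictly.

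To recover the theorem of CFN, take $L=\{s,\ell\}$ with $\Pr(X_\ell>0)>0$, and anonymous feedback with $p=\phi(N-1)$. Choosing $\ell$ pays $V(\ell)$ whatever others do. Choosing $s$ pays $-\kappa\phi(n)\E R(X_\ell^+)$ when $n$ others choose $\ell$. So $s$ is dominant if $V(\ell)<-\kappa p\,\E R(X_\ell^+)$, and $\ell$ is dominant if $V(\ell)>0$. In the remaining cases the two uniform profiles are the only pure equilibria. With CFN's parameters, the two boundaries are $u(\overline\ell)=1/\alpha$ and $u(\overline\ell)=(1+\kappa(1-\alpha))/\alpha$.

We turn to mixed strategies. For a mixed strategy $\sigma_i$, let $\mu(\sigma_i)$ be its expected choiceless utility, and let $x_i(\omega,t)$ be the probability that it selects a lottery paying more than $t$ in state $\omega$.

\begin{theorem}\label{thm:mixed}
Let feedback be anonymous, and let $d>0$ be the smallest increment of $\phi$.
\begin{enumerate}
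\item Suppose that $R$ is linear. For every menu and all coefficients, any two players in any Nash equilibrium, pure or mixed, satisfy
\begin{equation}\label{eq:sort}
\Big(\frac1{\kappa_i}-\frac1{\kappa_j}\Big)\big(\mu(\sigma_i)-\mu(\sigma_j)\big)\ \ge\ d\;\E\int_0^\infty(x_i-x_j)^2\,dt .
\end{equation}
In particular, players with equal coefficients use twin strategies.
\item Suppose that $R$ is not linear. For every common coefficient $\kappa$, there is a menu with a Nash equilibrium in which two players' strategies are not twins.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:mixed}. Inequality~\eqref{eq:sort} also sorts unlike players. If two of them do not use twin strategies, the less regret averse has strictly higher expected choiceless utility.

Part~1 rests on an identity. Let $\rho_i=\kappa_i/(1+\kappa_i)$ and let $R$ be linear. Since $(Z-X)^+=Z-X+(X-Z)^+$, we have $U_i=(1+\kappa_i)W_i-\kappa_i\E Z_i$, where
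\begin{equation}\label{eq:W}
W_i(\ab)=\mu_{a_i}-\rho_i\,\E(X_{a_i}-Z_i)^+
=\mu_{a_i}-\rho_i\,\E\int_0^\infty\one\{i\in T_t\}\big(1-\phi_i(T_t)\big)\,dt .
\end{equation}
Player $i$ has no control over $Z_i$, so she acts as if she maximised $W_i$. She is in effect charged for each level that she exceeds, and the charge falls as others exceed it too. With nonlinear regret, the pain of another's success also depends on how far below the safe outcome one has landed. Part~2 uses this to make a randomised gamble less attractive when somebody else takes it.

\paragraph{Welfare and equilibrium selection}
In a pure equilibrium of Theorem~\ref{thm:pure}, player $i$ receives $V(a_i)$. The uniform equilibria are thus Pareto ranked, and the best of them is the choice that everyone would make alone. It need not be the most stable.

\begin{proposition}\label{prop:select}
Let the players be like-minded, regret be linear and feedback be anonymous. Put
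\[
\bar\phi=\frac1N\sum_{n=0}^{N-1}\phi(n),\qquad \kappa^*=\frac{(1-\bar\phi)\kappa}{1+\bar\phi\kappa}<\kappa .
\]
The game has an exact potential. Its maximisers are the profiles of twins in which each lottery is optimal for an isolated individual with coefficient $\kappa^*$.
\end{proposition}

Suppose that randomly drawn players revise one at a time, choosing lotteries with probabilities proportional to $\exp(\beta U_i)$. In an exact potential game, the stationary distribution of this process concentrates on the maximisers of the potential as $\beta\to\infty$ \citep{Blume}. In the long run, then, the group behaves like a single person who is less regret averse than its members. In CFN's game the risky lottery is selected when $u(\overline\ell)>(1+\kappa^*(1-\alpha))/\alpha$. This is the best response to a uniform belief about the number of other adopters, as is familiar from binary-action global games \citep{MorrisShin}.

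\section{Players Who Differ}\label{sec:unlike}

We now allow arbitrary coefficients and arbitrary feedback. Say that $R$ and $\phi_1,\dots,\phi_N$ \emph{guarantee} a pure equilibrium if the game has one for every menu and all $\kappa_1,\dots,\kappa_N>0$. Section~\ref{ssec:net} introduces the relevant properties of feedback, Section~\ref{ssec:res} gives the results, and Section~\ref{ssec:disc} discusses them.

\subsection{Feedback networks}\label{ssec:net}

For distinct $i,j$ and $T\subseteq I\setminus\{i,j\}$, let
\[
\partial_j\phi_i(T)=\phi_i(T\cup\{j\})-\phi_i(T).
\]
Player $i$ \emph{listens to} $j$ if this is positive for some $T$. Feedback is \emph{acyclic} if the listening relation has no directed cycle. Two players who listen to each other count as a cycle.

A set $J\subseteq I$ is \emph{self-informing} if $\phi_i(J)=1$ for every $i\in J$. Unions of self-informing sets are self-informing, so there is a largest one. We call it the \emph{core} $K$, which may be empty, and put $D=I\setminus K$.

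For distinct $i,j\in D$, a set $T\subseteq I\setminus\{i,j\}$ is \emph{admissible} if it contains either all of $K$ or none of it. An \emph{arc} from $i$ to $j$ is a triple $(i,j,T)$ with $T$ admissible and $\partial_j\phi_i(T)>0$. The \emph{components} are the strongly connected components of the resulting directed graph on $D$. Feedback is \emph{reciprocal} if there are weights $w_i>0$, $i\in D$, such that
\begin{equation}\label{eq:recip}
w_i\,\partial_j\phi_i(T)=w_j\,\partial_i\phi_j(T)
\end{equation}
for all distinct $i,j$ in the same component and all admissible $T$. In words, up to a fixed rescaling, what $j$ adds to the news reaching $i$ equals what $i$ adds to the news reaching $j$. Anonymous feedback is reciprocal. So is any feedback with $p_i=1$ for all $i$, since then $D$ is empty.

\subsection{Results}\label{ssec:res}

\begin{theorem}\label{thm:exist}
Fix the regret function and the feedback.
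\begin{enumerate}
\item If $R$ is linear, a pure equilibrium is guaranteed if and only if feedback is reciprocal.
\item If $R$ is not linear, a pure equilibrium is guaranteed if and only if feedback is acyclic. If there is a cycle, then for any pairwise distinct coefficients there is a menu with no pure equilibrium.
\end{enumerate}
\end{theorem}

The proof is in Appendices~\ref{app:linear} and~\ref{app:nonlinear}. With linear regret, the core can settle on a lottery with the highest mean. Its members are then sure to hear about this lottery, so they cannot shelter from regret by leaving it. Outside the core, reciprocity gives each component a potential. If reciprocity fails, there is a cycle along which each player can be made to care more about the next player than about the previous one. We then write a menu in which all but one of these players want to match the next, and the last wants to mismatch. Differences in regret aversion keep each player in her own part of the menu.

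The condition is easy to read when links are independent. Suppose that $i$ sees the outcome of $j$ with probability $p_{ij}$, independently across $j$, so that $\phi_i(T)=1-\prod_{j\in T}(1-p_{ij})$.

\begin{corollary}\label{cor:links}
Let regret be linear and links be independent.
\begin{enumerate}
\item If every $p_{ij}$ is $0$ or $1$, a pure equilibrium is guaranteed on every directed network.
\item If every $p_{ij}<1$, a pure equilibrium is guaranteed if and only if $p_{ik}=p_{jk}$ whenever $i$ and $j$ are in the same component and $k\notin\{i,j\}$.
\end{enumerate}
\end{corollary}

This explains the allotments. Maya and Owen are in the same component, but only Owen can see Priya's plot. That is harmless when observation is certain and destroys the guarantee when it is not.

Part~2 of Theorem~\ref{thm:exist} reflects a more general fact. Let
\[
m_i=\sum_{T\subseteq I\setminus\{i\}}(-1)^{|T|}\phi_i(T).
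\]
This is nonzero for generic feedback. With independent links it equals $-\prod_{j\ne i}p_{ij}$.

\begin{theorem}\label{thm:any}
Suppose that $R$ is not linear, the coefficients are pairwise distinct, and $m_i\ne0$ for all $i$. Let $G$ be any finite $N$-player game, with disjoint action sets $A_i$ and payoffs $G_i$. There is a menu with $L=\{s\}\cup A_1\cup\dots\cup A_N$ such that:
\begin{enumerate}
\item for player $i$, each lottery in $A_i$ strictly dominates each lottery outside $A_i$;
\item on $A_1\times\dots\times A_N$, each $U_i$ is a positive affine transformation of $G_i$.
\end{enumerate}
The regret game and $G$ therefore have the same pure and mixed Nash equilibria.
\end{theorem}

The proof is in Appendix~\ref{app:nonlinear}. Lowering a player's outcome from the safe level to a loss affects nobody else. With linear regret, its cost to her is the same whatever others receive. With any other regret function the cost depends on what they receive, so we can adjust one player's incentives at a time.

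\subsection{Discussion}\label{ssec:disc}

\paragraph{The feedback rule.}
With many lotteries, one must decide how news about different lotteries combines. Rule~\eqref{eq:Z} uses the same primitive as CFN, a function of a set of other players, and it covers every case in which a player observes a random set of people. Another natural rule has her learn the outcome of each lottery independently, with probability $\phi(n)$ if $n$ others chose it. Under that rule too, like-minded players hold twins in every pure equilibrium (Appendix~\ref{app:pure}). Our other results are stated for \eqref{eq:Z} only.

\paragraph{Implications for experiments.}
Consider two subjects with different coefficients who see each other's outcomes. If regret is linear, it is always an equilibrium for both to choose a lottery with the highest mean. If regret is not linear, however slightly, some menu has them playing matching pennies. A failure to coordinate on a rich menu is therefore not in itself evidence against regret aversion.

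\section{Conclusion}\label{sec:concl}

The coordination found by CFN does not depend on a binary choice, on two states, or on linear regret. Among like-minded players with common feedback, it is a feature of every pure equilibrium. Linearity is what carries it over to mixed strategies. When players differ and some of them listen to one another in a cycle, a pure equilibrium is guaranteed precisely when regret is linear and feedback is reciprocal.

One question remains open. Like-minded players have a uniform equilibrium under any feedback, but they may have others, for instance if they form two groups that never hear from each other. We have shown that common feedback forces them to hold twins in every pure equilibrium. We have not characterised all the feedback structures that do so.

\appendix
\section*{Appendix}
\renewcommand{\thesubsection}{\Alph{subsection}}
\setcounter{subsection}{0}
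\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We build menus from \emph{scenarios}. A scenario is a vector $z\in\mathbb R^L$ with $z_s=0$, thought of as a state in which lottery $b$ pays $z_b$. Lotteries not mentioned in the description of a scenario pay $0$. We write $U_i(\ab;z)$ for the expected payoff in such a state. A finite list of scenarios with nonnegative weights, not all zero, becomes a menu once zero weights are dropped and the rest are normalised. Up to the normalising factor, payoffs are the weighted sums of the payoffs in the scenarios. The same is true of $W_i$ in \eqref{eq:W}.

In the \emph{bonus scenario}, every lottery other than $s$ pays $1$. At every profile, it gives payoff $1$ to the holders of these lotteries and at most $0$ to the holders of $s$. Adding it with a large weight makes $s$ strictly dominated by every other lottery, and leaves all other comparisons unchanged.

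Finally, a monotone additive function on $[0,\infty)$ is linear. So if $R$ is not linear, there are $y,c>0$ with
\begin{equation}\label{eq:gamma}
\gamma:=R(y+c)-R(y)-R(c)\ne0 .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:pure}}\label{app:pure}

For any lottery $a$ and benchmark $Z\ge0$,
\[
(Z-X_a)^+=\max\{Z,X_a^+\}-X_a .
\]
Hence the payoff from $a$ depends on the benchmark only through the probabilities $\Pr(Z>t\mid\omega)$ with $t\ge X_a^+(\omega)$. By first-order stochastic dominance, it is nonincreasing in them. Since $R$ is strictly increasing, it falls strictly if they all rise weakly and, in some state, rise strictly on an interval of such $t$.

Let $\ab$ be an equilibrium, take $i\ne j$, and write $a=a_i$ and $b=a_j$. Let $v(a)$ and $v(b)$ be the payoffs from $a$ and $b$ against a benchmark with $\Pr(Z>t\mid\omega)=\phi(T_t\setminus\{i,j\})$.

If $i$ switches to $b$, she receives exactly $v(b)$, because $j\notin T_t$ for $t\ge X_b^+$. At $\ab$, her benchmark has tail probabilities $\phi(T_t\setminus\{i\})\ge\phi(T_t\setminus\{i,j\})$, and the inequality is strict for $t<X_b^+$. So $U_i(\ab)\le v(a)$, strictly if $X_b^+>X_a^+$ in some state. The same holds with the roles reversed. Equilibrium then gives
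\[
v(a)\ge U_i(\ab)\ge v(b)\ge U_j(\ab)\ge v(a).
\]
All of these are equalities, so $X_a^+=X_b^+$.

Now consider any profile of twins. Given the state, $Z_i$ equals $X_{a_i}^+$ with probability $p_i$, and is $0$ otherwise. Player $i$'s payoff from any $b$ is therefore $V(b)-\kappa p_iF(b,a_i)$. Since $F(a_i,a_i)=0$, she is best responding if and only if \eqref{eq:NE} holds for her. This proves part~1.

For part~2, under any feedback $Z_i\ge0$ implies $U_i(\ab)\le V(a_i)$, and equality holds at uniform profiles. \qed

\medskip
The first half of the proof also applies to the alternative rule of Section~\ref{ssec:disc}, with $\phi$ strictly increasing. Let $a\neq b$, and define $v$ by removing $i$ and $j$ from all the counts. Copying $j$ again yields $v(b)$. If $b\ne s$, the presence of $j$ strictly raises the probability that $i$ learns the outcome of $b$. With positive probability she learns the outcome of no other risky lottery from others, since each has a count of at most $N-2$ and $\phi(N-2)<1$. So again $U_i(\ab)\le v(a)$, strictly if $X_b^+>X_a^+$ in some state, and the same chain of inequalities applies.

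\subsection{Proofs of Theorem~\ref{thm:mixed} and Proposition~\ref{prop:select}}\label{app:mixed}

\paragraph{Theorem~\ref{thm:mixed}, part 1.}
Fix an equilibrium and $i\ne j$. For each $(\omega,t)$, let $n$ be the random number of players other than $i$ and $j$ in $T_t$. Taking expectations over their randomisations, put
\[
A(\omega,t)=\E\phi(n),\qquad B(\omega,t)=\E[\phi(n+1)-\phi(n)]\ge d .
\]
Players randomise independently, so the expectation of $\phi_i(T_t)$ is $A+Bx_j$ and that of $\phi_j(T_t)$ is $A+Bx_i$. Neither player gains by adopting the other's strategy. By \eqref{eq:W},
\begin{align*}
\frac{\mu(\sigma_i)-\mu(\sigma_j)}{\rho_i}&\ge\E\int_0^\infty(x_i-x_j)(1-A-Bx_j)\,dt,\\
\frac{\mu(\sigma_j)-\mu(\sigma_i)}{\rho_j}&\ge\E\int_0^\infty(x_j-x_i)(1-A-Bx_i)\,dt .
\end{align*}
The right-hand sides add up to $\E\int B(x_i-x_j)^2dt$. Since $1/\rho_i=1+1/\kappa_i$, we obtain \eqref{eq:sort}.\footnote{The sign of this quadratic form is the opposite of the one that defines the stable games of \citet{HS}.} If $\kappa_i=\kappa_j$, the integral vanishes. The functions $x_i(\omega,\cdot)$ and $x_j(\omega,\cdot)$ are right-continuous, so they agree on $[0,\infty)$ in every state. That is, the strategies are twins. \qed

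\paragraph{Theorem~\ref{thm:mixed}, part 2.}
Take $y,c$ as in \eqref{eq:gamma}. For $\xi\le0$, let $\Lambda(\xi)=R(y-\xi)-R(-\xi)$. This is the increase in regret at outcome $\xi$ when the benchmark rises from $0$ to $y$. Since $\Lambda(-c)-\Lambda(0)=\gamma\ne0$, we can write $\{0,-c\}=\{\xi,\zeta\}$ with $\Lambda(\xi)>\Lambda(\zeta)$. Choose an integer $k\ge2$ such that
\[
\Delta:=(1-1/k)\Lambda(\xi)-\Lambda(\zeta)>0 .
\]
The lotteries are $s,a,b_1,\dots,b_k$. Take $k$ scenarios, each with weight $1/k$. In the $r$th, $b_r$ pays $y$, the other $b$'s pay $\xi$, and $a$ pays $\zeta$. Let $\tau$ be the uniform mixture of the $b$'s.

Suppose that $n\in\{0,1\}$ of a player's opponents play $\tau$ and the rest play $a$. In each scenario her benchmark is $y$ with probability $n\phi(1)/k$, and is $0$ otherwise. All the $b$'s give her the same payoff, which exceeds that of $a$ by
\[
C-\kappa n\phi(1)\Delta/k
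\]
for a constant $C$ that does not depend on $n$.

Now add a scenario in which either $a$ alone pays $-1$, or the $b$'s alone pay $-1$. All benchmarks are $0$ there, so a suitable weight moves $C$ to any desired value. Make $C=\kappa\phi(1)\Delta/(2k)$, and add the bonus scenario with a large weight. The $b$'s are then the best responses when $n=0$, and $a$ is the best response when $n=1$. Hence it is an equilibrium for one player to play $\tau$ and all others to play $a$. These strategies are not twins, because in the first scenario only $\tau$ can yield a positive outcome. \qed

\paragraph{Proposition~\ref{prop:select}.}
Let $\rho=\kappa/(1+\kappa)$, and take Rosenthal's potential
\[
P(\ab)=\sum_i\mu_{a_i}-\rho\,\E\int_0^\infty\sum_{n=0}^{|T_t|-1}\big(1-\phi(n)\big)\,dt .
\]
By \eqref{eq:W}, a change in $a_i$ changes $P$ and $W_i$ equally, so $(1+\kappa)P$ is an exact potential. Its maximisers are equilibria, and so consist of twins by Theorem~\ref{thm:pure}. On a profile of twins,
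\[
P(\ab)=\sum_i\big[\mu_{a_i}-(1-\bar\phi)\rho\,\E X_{a_i}^+\big].
\]
Since uniform profiles are available, the maximisers are the profiles of twins in which each term is as large as possible. By \eqref{eq:W} with $Z=0$, an isolated individual with coefficient $\kappa^*$ maximises $\mu_a-\frac{\kappa^*}{1+\kappa^*}\E X_a^+$. Finally, $\frac{\kappa^*}{1+\kappa^*}=(1-\bar\phi)\rho$. \qed

\subsection{Proofs of Theorem~\ref{thm:exist}, part 1, and Corollary~\ref{cor:links}}\label{app:linear}

Throughout this section $R$ is linear, and we use the payoffs $W_i$.

\paragraph{Sufficiency.}
Assign to all members of $K$ one lottery $a^*$ of maximal mean. If $i\in K$ and $i\in T_t$, then $K\subseteq T_t$ and $\phi_i(T_t)=1$. So $W_i=\mu_{a^*}$ whatever the players in $D$ do, while no lottery gives $i$ more than its mean. The members of $K$ are therefore best responding.

Every $T_t$ now contains all of $K$ or none of it. So for distinct $i,j\in D$, the payoff $W_i$ does not depend on $a_j$ unless there is an arc from $i$ to $j$. Order the components so that any arc leaving a component points to an earlier one. It suffices to show that each component $Q$ has a pure equilibrium when the choices outside $Q$ are fixed. We can then solve the components in order, since later choices do not affect earlier payoffs.

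Let $S\subseteq Q$, and let $T\subseteq I\setminus Q$ contain all of $K$ or none of it. Enumerate $S$ as $j_1,\dots,j_r$, and put
\[
H(S,T)=\sum_{h=1}^r w_{j_h}\Big(1-\phi_{j_h}\big(T\cup\{j_1,\dots,j_{h-1}\}\big)\Big).
\]
Exchanging consecutive players $i$ and $j$ in the enumeration changes the sum by $\pm[w_i\partial_j\phi_i(T')-w_j\partial_i\phi_j(T')]$, where $T'$ consists of $T$ and the players listed before both. This is zero by \eqref{eq:recip}. So $H$ does not depend on the enumeration. Listing $i\in Q\setminus S$ last gives
\[
H(S\cup\{i\},T)-H(S,T)=w_i\big(1-\phi_i(S\cup T)\big).
\]
By \eqref{eq:W}, when $i\in Q$ changes her lottery, the function
\[
\sum_{j\in Q}\frac{w_j}{\rho_j}\mu_{a_j}-\E\int_0^\infty H(T_t\cap Q,\,T_t\setminus Q)\,dt
\]
changes by $w_i/\rho_i$ times the change in $W_i$. Any maximiser over the choices of $Q$ is an equilibrium for $Q$.

\paragraph{Necessity.}
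Suppose that feedback is not reciprocal. For an arc $(i,j,T)$, write $f=\partial_j\phi_i(T)>0$ and $g=\partial_i\phi_j(T)\ge0$.

\medskip\noindent\emph{Step 1: an unbalanced cycle.}
We claim that there are distinct players $i_1,\dots,i_k\in D$, with $k\ge2$, and arcs $(i_l,i_{l+1},S_l)$, with indices modulo $k$, whose values satisfy
\begin{equation}\label{eq:cycle}
\prod_l f_l>\prod_l g_l .
\end{equation}
Suppose not. Every arc within a component lies on a cycle, so it has $g>0$. It can therefore be reversed, which exchanges $f$ and $g$. Applying the supposition to each cycle and to its reverse shows that the product of the ratios $f/g$ is $1$ around every cycle, and hence around every closed walk. Fix a root in each component, and let $w_j$ be the product of these ratios along a walk from the root to $j$. This is well defined, and $w_if=w_jg$ on every arc within a component. If neither $(i,j,T)$ nor $(j,i,T)$ is an arc, both sides of \eqref{eq:recip} vanish. So feedback is reciprocal, a contradiction.

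By \eqref{eq:cycle}, there is $\eta>0$ with $\prod_l(g_l+\eta)=\prod_lf_l$. The equations $v_lf_l=v_{l-1}(g_{l-1}+\eta)$ are then consistent around the cycle. They give positive numbers $v_l$ with
\begin{equation}\label{eq:v}
v_lf_l>v_{l-1}g_{l-1}\qquad\text{for all }l .
\end{equation}

\medskip\noindent\emph{Step 2: conflicting incentives.}
Give the players $i\in D$ disjoint sets of lotteries $A_i$. For a player on the cycle, $A_i$ has two elements, labelled $+1$ and $-1$. For any other player in $D$, it has one. The menu consists of these lotteries, $s$, and one more lottery $a^*$. Put $A_i=\{a^*\}$ for $i\in K$.

Let $\varepsilon_l=1$ for $l<k$, and $\varepsilon_k=-1$. For each $l$ and each $e\in\{+1,-1\}$, take a scenario with weight $v_l$ in which the following pay $1$: all lotteries in $A_j$ for $j\in S_l$, the lottery of $i_l$ labelled $e$, and the lottery of $i_{l+1}$ labelled $\varepsilon_le$.

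Consider a profile in $\prod_iA_i$, and let $e_l$ be the label chosen by $i_l$. Say that link $l$ is \emph{matched} if $e_{l+1}=\varepsilon_le_l$. Because $S_l$ is admissible, the players other than $i_l$ and $i_{l+1}$ who receive $1$ in a scenario of link $l$ are exactly those in $S_l$. Each of $i_l$ and $i_{l+1}$ receives $1$ in exactly one of the link's two scenarios, and it is the same one if and only if the link is matched. By \eqref{eq:W}, up to constants, these two scenarios contribute
\[
\rho_{i_l}v_lf_l\,\one\{\text{link $l$ is matched}\}\quad\text{to }W_{i_l},
\]
\[
\rho_{i_{l+1}}v_lg_l\,\one\{\text{link $l$ is matched}\}\quad\text{to }W_{i_{l+1}}.
\]
Their contribution to any other $W_i$ does not depend on $i$'s choice within $A_i$.

If link $l$ is unmatched, $i_l$ can match it by switching labels, at worst unmatching link $l-1$. By \eqref{eq:v} this is strictly profitable. The links cannot all be matched, since $\prod_l\varepsilon_l=-1$. So, whatever the coefficients, every profile in $\prod_iA_i$ admits a profitable deviation by some player $i$ within $A_i$.

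\medskip\noindent\emph{Step 3: keeping each player in $A_i$.}
No set that strictly contains $K$ is self-informing, and a player who violates the definition for such a set lies outside $K$. Removing these players from $I$ one at a time, we can list $D$ as $d_1,\dots,d_n$ so that
\[
\delta_r:=1-\phi_{d_r}\big(K\cup\{d_{r+1},\dots,d_n\}\big)>0\qquad(r=1,\dots,n).
\]
Give rank $0$ to $s$, rank $r$ to the lotteries in $A_{d_r}$, and rank $n+1$ to $a^*$. The \emph{own rank} of player $i$ is the rank of the lotteries in $A_i$. Starting from any $\theta_1\in(0,1)$, choose positive numbers recursively so that
\[
\rho_{d_r}<\theta_r,\qquad\theta_{r+1}<\delta_r\rho_{d_r}\qquad(r=1,\dots,n),
\]
and choose $0<\rho_i<\theta_{n+1}$ for $i\in K$. The $\theta$'s are decreasing. Set $\kappa_i=\rho_i/(1-\rho_i)$.

For each $h=1,\dots,n+1$, add two scenarios with weight $M$. In one, the lotteries of rank at least $h$ pay $1$. In the other, they pay $\theta_h-1<0$. If player $i$ chooses a lottery of rank $r$, the new scenarios contribute
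\begin{equation}\label{eq:rank}
M\sum_{h=1}^{r}\Big[\theta_h-\rho_i\big(1-\phi_i(J_h)\big)\Big]
\end{equation}
to $W_i$, where $J_h$ is the set of other players whose lotteries have rank at least $h$.

For $h$ up to $i$'s own rank, the bracket is at least $\theta_h-\rho_i>0$. The payoffs from Step~2 are bounded independently of $M$. So for large $M$, nobody chooses below her own rank in equilibrium. In particular, the members of $K$ choose $a^*$.

Suppose inductively that $d_1,\dots,d_{r-1}$ choose their own ranks. For $i=d_r$ and $h>r$, we have $J_h\subseteq K\cup\{d_{r+1},\dots,d_n\}$, so the bracket is at most $\theta_{r+1}-\delta_r\rho_{d_r}<0$. For large $M$, player $d_r$ therefore chooses her own rank too.

Thus any pure equilibrium lies in $\prod_iA_i$. But \eqref{eq:rank} is unaffected by $i$'s choice within $A_i$, so the deviation found in Step~2 remains profitable. There is no pure equilibrium. \qed

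\paragraph{Corollary~\ref{cor:links}.}
In part~1, the players on any listening cycle form a self-informing set, and so belong to $K$. Every component is then a singleton, and \eqref{eq:recip} is vacuous.

In part~2, $K$ is empty and $\partial_j\phi_i(T)=p_{ij}\prod_{k\in T}(1-p_{ik})$. Suppose that the stated condition holds, and let $Q$ be a component with at least two members. For $j\in Q$, the probability $p_{ij}$ is the same for all $i\in Q\setminus\{j\}$. It is positive, because some member of $Q$ listens to $j$. Taking it as $w_j$ satisfies \eqref{eq:recip}.

Conversely, assume \eqref{eq:recip}, and let $i,j\in Q$ with $p_{ij}>0$. Taking $T=\emptyset$ gives $w_ip_{ij}=w_jp_{ji}>0$. Taking $T=\{k\}$ then gives $p_{ik}=p_{jk}$ for every $k\notin\{i,j\}$. In particular, $p_{jk}>0$ implies $p_{ik}>0$. By strong connectivity, $p_{ij}>0$ for all distinct $i,j\in Q$, and the condition follows. \qed

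\subsection{Proofs of Theorem~\ref{thm:exist}, part 2, and Theorem~\ref{thm:any}}\label{app:nonlinear}

Both results follow from one lemma, which allows arbitrary feedback.

\begin{lemma}\label{lem:embed}
Let $R$ be nonlinear and the coefficients be pairwise distinct. Let $A_1,\dots,A_N$ be disjoint nonempty finite sets. Suppose that each $G_i:\prod_jA_j\to\mathbb R$ is a linear combination of functions of the form
\[
\one\{a_i=b\}\,\phi_i\big(\{j\ne i:a_j\in B\}\big),\qquad b\in A_i,\quad B\subseteq\bigcup_{j\ne i}A_j .
\]
Then there is a menu with $L=\{s\}\cup\bigcup_jA_j$ that has properties 1 and 2 of Theorem~\ref{thm:any}.
\end{lemma}

\begin{proof}
Take $y,c,\gamma$ as in \eqref{eq:gamma}. Let $\mathcal Z$ be the set of all scenarios with values in $\{-c,0,y\}$, and let $A=\prod_jA_j$.

\medskip\noindent\emph{Step 1: signed weights.}
Fix $i$, $b$ and $B$ as in the statement. Let $z$ be the scenario in which the lotteries in $B$ pay $y$. Let $z'$ be the same, except that $b$ pays $-c$. At any $\ab\in A$, each player other than $i$ has the same payoff in $z$ and $z'$, because she does not hold $b$ and the benchmarks are unchanged. Player $i$'s benchmark is $y$ with probability $q=\phi_i(\{j\neq i:a_j\in B\})$, and is $0$ otherwise. Hence
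\[
U_i(\ab;z)-U_i(\ab;z')=\one\{a_i=b\}\big[c+\kappa_iR(c)+\kappa_i\gamma q\big].
\]
Subtracting the same identity for $B=\emptyset$ leaves $\kappa_i\gamma\,\one\{a_i=b\}\,q$ for player $i$, and $0$ for everyone else. Since $\gamma\ne0$, there are real weights $\nu(z)$ such that
\[
G_i(\ab)=\sum_{z\in\mathcal Z}\nu(z)\,U_i(\ab;z)\qquad\text{for all }i\in I,\ \ab\in A .
\]

\medskip\noindent\emph{Step 2: positive weights.}
At each $\ab\in A$, the players hold $N$ distinct lotteries other than $s$. The set $\mathcal Z$ is invariant under permutations of $L\setminus\{s\}$. So $\sum_{z\in\mathcal Z}U_i(\ab;z)$ is the same for all $\ab\in A$. Adding a large constant to every $\nu(z)$ makes the weights positive, and changes each payoff on $A$ only by a constant.

\medskip\noindent\emph{Step 3: keeping each player in $A_i$.}
Since $R$ is not linear, there are $c_1,c_2>0$ with $R(c_1)/c_1\ne R(c_2)/c_2$. The functions $\lambda_r(\kappa)=c_r+\kappa R(c_r)$, $r=1,2$, then span the affine functions of $\kappa$. For each $j$, choose real numbers $\beta_{j1},\beta_{j2}$ with
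\[
\beta_{j1}\lambda_1(\kappa)+\beta_{j2}\lambda_2(\kappa)=\kappa_j^2-2\kappa_j\kappa\qquad\text{for all }\kappa,
\]
and choose $\beta_0$ so that every $\beta_{jr}+\beta_0$ is positive.

For each $j$, each $b\in A_j$ and $r=1,2$, add the scenario in which $b$ alone pays $-c_r$, with weight $M(\beta_{jr}+\beta_0)$. At any profile, this scenario gives $-\lambda_r(\kappa_i)$ to a player $i$ who holds $b$, and $0$ to a player who does not. In total, the new scenarios give player $i$, when she holds a lottery in $A_j$,
\[
M\Big[\kappa_i^2-(\kappa_i-\kappa_j)^2-\beta_0\big(\lambda_1(\kappa_i)+\lambda_2(\kappa_i)\big)\Big].
\]
This is uniquely maximised over $j$ at $j=i$, and it is constant on $A$. For large $M$, each lottery in $A_i$ therefore strictly dominates, for player $i$, each lottery in every other $A_j$. Adding the bonus scenario with a large weight disposes of $s$. Normalising the weights completes the proof.
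\end{proof}

\paragraph{Theorem~\ref{thm:exist}, part 2.}
By \eqref{eq:Z}, $U_i$ does not depend on $a_j$ unless $i$ listens to $j$. If feedback is acyclic, order the players so that each listens only to earlier ones, and let them best respond in turn. The result is a pure equilibrium.

Otherwise, there are distinct players $i_1,\dots,i_k$, with $k\ge2$, and sets $S_l\subseteq I\setminus\{i_l,i_{l+1}\}$ such that $f_l:=\partial_{i_{l+1}}\phi_{i_l}(S_l)>0$, with indices modulo $k$. Give each of these players two lotteries, labelled $\pm1$, and let $e_l$ be the label chosen by $i_l$. Give every other player $i$ one lottery and the payoff $G_i=0$. As before, let $\varepsilon_l=1$ for $l<k$ and $\varepsilon_k=-1$.

Let $B_{l,e}$ consist of all the lotteries of the players in $S_l$, together with the lottery of $i_{l+1}$ labelled $\varepsilon_le$. Define
\begin{align*}
G_{i_l}(\ab)&=\sum_{e=\pm1}\one\{e_l=e\}\,\phi_{i_l}\big(\{j\ne i_l:a_j\in B_{l,e}\}\big)\\
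&=\phi_{i_l}(S_l)+f_l\,\one\{e_{l+1}=\varepsilon_le_l\}.
\end{align*}
A pure equilibrium of $G$ would need $e_{l+1}=\varepsilon_le_l$ for all $l$, which is impossible. By Lemma~\ref{lem:embed}, for any pairwise distinct coefficients there is a regret game with no pure equilibrium. \qed

\paragraph{Theorem~\ref{thm:any}.}
Fix $i$ and a profile $\mathbf b\in\prod_jA_j$. We have
\[
\sum_{T\subseteq I\setminus\{i\}}(-1)^{|T|}\,\one\{a_i=b_i\}\,\phi_i\big(\{j\in T:a_j=b_j\}\big)=m_i\,\one\{\ab=\mathbf b\}.
\]
Indeed, if $a_j\ne b_j$ for some $j\ne i$, the terms for $T$ and $T\cup\{j\}$ cancel for each $T$ not containing $j$. Otherwise the identity is the definition of $m_i$. Each term on the left has the form required by Lemma~\ref{lem:embed}, with $B=\{b_j:j\in T\}$. Since $m_i\ne0$, every function on $\prod_jA_j$ is a linear combination of such terms, and the lemma applies to $G$. \qed

\end{document}
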